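\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exact Hausdorff measure in the critical dimension for fractional Brownian motion and for systems of non-linear stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X:\IR^N\to\IR^d$ be fractional Brownian motion of index $H=N/d$, and let
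\[
\varphi(s)=s^d\log(1/s)\log\log\log(1/s).
\]
Talagrand proved that the range of $X$ has $\sigma$-finite Hausdorff $\varphi$-measure. We show that this measure is positive, and we compute it: almost surely, for every Borel set $E$, the measure of $X(E)$ is an explicit constant times the volume of $E$. For elliptic systems
\[
\frac{\partial}{\partial t}u(t,x)=\frac{\partial^2}{\partial x^2}u(t,x)+\sigma(u(t,x))\dot W(t,x)
\]
in the critical dimension $d=6$, the measure of $u(E)$ is an explicit constant times $\int_E|\det\sigma(u)|$. We also show that Talagrand's gauge functions for the multiple points of fractional Brownian motion are exact.
\end{abstract}

\section{Introduction}

We call $\varphi$ an exact gauge for a random set $A\subset\IR^d$ if, with probability one, the Hausdorff measure $\cH^\varphi$ on $A$ is non-zero and $\sigma$-finite. When $A$ is a sample path, one hopes in addition that $\cH^\varphi$ gives back the parametrization. For Brownian motion in dimension $d\geq3$, the gauge is $s^2\log\log(1/s)$ \cite{CT}. In the plane, it is $s^2\log(1/s)\log\log\log(1/s)$ by the work of Ray \cite{Ray} and Taylor \cite{Tay}, and the measure of the path up to time $t$ is a constant multiple of $t$ (see \cite{LG1}). Le Gall \cite{LG2} found the gauges for Brownian multiple points. These results rest on the Markov property.

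The plane is the critical dimension for Brownian motion. The time spent in a small ball around a point of the path then comes from returns on all time scales. This makes the critical dimension the hardest one when no Markov structure is available.

Let $X:\IR^N\to\IR^d$ be fractional Brownian motion of index $H$. Talagrand \cite{T1} found the exact gauge of the range when $N<Hd$. In \cite{T2}, he considered the critical case $N=Hd$, as well as the set $M_k$ of points that have at least $k$ preimages. For $N\leq Hd$ and $\beta=kN/H-(k-1)d>0$, he proved that $M_k$ has $\sigma$-finite measure for the gauge
\begin{equation}\label{gauges}
\varphi_k(s)=\begin{cases}
s^\beta\,(\log\log(1/s))^k&\text{if }N<Hd,\\
s^d\,(\log(1/s)\log\log\log(1/s))^k&\text{if }N=Hd.
\end{cases}
\end{equation}
This leaves the question of whether these measures are positive. As far as we know, the question has remained open apart from Brownian motion and the case $k=1$, $N<Hd$. In particular, the exact gauge of the range was not known in the critical dimension. See \cite{X} for a survey of the area.

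Less is known for non-Gaussian fields. For systems of non-linear stochastic heat equations, the critical dimension is $6$ \cite{MT,DKN}. Dalang, Mueller and Xiao \cite{DMX} proved that the range has zero $6$-dimensional measure, and deduced that almost all points are polar. They freeze the noise coefficient in a small rectangle, so that the solution is close to a Gaussian field there. They then use Talagrand's covering argument: most points have a scale at which they can be covered cheaply, and the others are rare enough to be covered crudely. Related work deals with hitting probabilities for these systems \cite{DP,DNP}, and with polarity of points for Gaussian fields in the critical dimension \cite{HLX}.

In this paper, we use the idea of \cite{DMX} to determine the Hausdorff measure of the range in the critical dimension, including the constant, both for fractional Brownian motion and for the non-linear equation. We also prove that all the gauges \eqref{gauges} are exact. For planar Brownian motion, our formula says that the path up to time $t$ has measure $4t$, a value that we have not seen in the literature.

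As in \cite{T2}, cheap balls are found through sojourn times. Three further ingredients are needed.

First, we compute the moments of the sojourn time by merging closest pairs of points. The count is the one for Kingman's coalescent \cite{Ki}. The limit is the size-biased form of the exponential law that appears in \cite{KR,KK}.

Second, pathwise freezing is too coarse for our purpose, since its error is larger than the radius of the ball. We freeze the coefficient inside these moments instead, using Gaussian barrier functions of the kind familiar for non-divergence form parabolic equations. A polynomial inequality in the spirit of Chebyshev and Markov then turns moments into the existence of good scales.

Third, for the lower bound we discard the points where the occupation measure is too dense along a sparse sequence of radii. What remains is controlled at all radii, so no maximal inequality is required.

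We do not identify the constant for multiple points. For the non-linear equation, we only treat $d=6$, and unlike \cite{DMX} we assume ellipticity.

\section{Setup and main theorems}

We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure, $B(z,s)$ for a closed ball in $\IR^d$, and $v_d=|B(0,1)|$. Hausdorff measures are defined with diameters:
\[
\cH^\varphi(A)=\lim_{\delta\downarrow0}\inf\Big\{\sum_i\varphi(\diam A_i):\ A\subset\bigcup_iA_i,\ \diam A_i\leq\delta\Big\}.
\]
Let $\psi(s)=\log(1/s)\log\log\log(1/s)$ for $s\leq s_0$ and $\psi(s)=\psi(s_0)$ for $s>s_0$, and set $\varphi(s)=s^d\psi(s)$. Here $s_0$ is small enough that $\varphi$ is increasing. Note that $\varphi(\lambda s)\leq\lambda^d\varphi(s)$ for $\lambda\geq1$.

Fix $H_1,\dots,H_N\in\,]0,1[$ with
\[
\textstyle\sum_i1/H_i=d,
\]
and set $\lambda\circ p=(\lambda^{1/H_1}p_1,\dots,\lambda^{1/H_N}p_N)$. Let $f:\IR^N\setminus\{0\}\to\,]0,\infty[$ be continuous and even, with $f(\lambda\circ\xi)=\lambda^{-2-d}f(\xi)$. Let $V$ be the continuous centered real Gaussian field with $V(0)=0$ and
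\[
E(V(p)-V(p'))^2=\rho(p-p')^2,\qquad \rho(p)^2=\int_{\IR^N}|e^{i\xi\cdot p}-1|^2f(\xi)\,d\xi .
\]
Then $\rho(p-p')$ is a metric, $\rho(\lambda\circ p)=\lambda\rho(p)$, and $\rho(p)$ is comparable to $\max_i|p_i|^{H_i}$. The closed ball $B_\rho(p,s)$ has volume $\omega s^d$, where $\omega=|B_\rho(0,1)|$. Define
\begin{equation}\label{consts}
\kappa=\frac{d\,\omega}{(2\pi)^{d/2}},\qquad c_*=\frac{2^{d+1}}{v_d\,\kappa}.
\end{equation}
We consider an $\IR^d$-valued field $(u(p),\,p\in\cO)$ of one of the following two kinds.

\begin{assumption}\label{AG}
$\cO=\IR^N$, and the components of $u$ are $d$ independent copies of $V$. In this case we set $a(z)=I$ for all $z\in\IR^d$.
\end{assumption}

\begin{assumption}\label{AH}
$d=6$, $\cO=\,]0,\infty[\,\times\IR$, and $u$ is the continuous solution of
\begin{equation}\label{she}
u(p)=\int_\IR G(t_p,x_p-y)u_0(y)\,dy+\int_{t>0}K_p(q)\,\sigma(u(q))\,W(dq).
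\end{equation}
Here $p=(t_p,x_p)$, $q=(t,y)$, $K_p(q)=G(t_p-t,x_p-y)$, and $G(t,x)=(4\pi t)^{-1/2}e^{-x^2/4t}1_{\{t>0\}}$. The noise $W$ is an $\IR^6$-valued space-time white noise with filtration $(\cF_t)$ (see \cite{W}). Moreover:

(a) $u_0$ is bounded and Borel;

(b) $\sigma:\IR^6\to\IR^{6\times6}$ is bounded and Lipschitz;

(c) $a=\sigma\sigma^*$ is uniformly positive definite.

\noindent In this case we take $(H_1,H_2)=(\frac14,\frac12)$ and $f(\xi)=(2\pi)^{-2}(\xi_1^2+\xi_2^4)^{-1}$.
\end{assumption}

Under Assumption \ref{AH}, Plancherel's identity gives $\rho(p-p')=\|K_p-K_{p'}\|_{L^2(\IR^2)}$. In both cases, $a$ takes values in a set $\cA=\{a:\alpha I\leq a\leq\alpha^{-1}I\}$ of symmetric matrices that contains $I$. We write $D(z)=\sqrt{\det a(z)}$.

\begin{theorem}\label{main}
Under Assumption \ref{AG} or Assumption \ref{AH}, almost surely, for all Borel sets $E\subset\cO$,
\[
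\cH^\varphi(u(E))=c_*\int_ED(u(p))\,dp .
\]
\end{theorem}

\begin{theorem}\label{multi}
Let $X:\IR^N\to\IR^d$ be fractional Brownian motion of index $H\in\,]0,1[$, and let $k\geq1$. Suppose that $N\leq Hd$ and $\beta=kN/H-(k-1)d>0$. Then $\cH^{\varphi_k}(M_k)>0$ almost surely. Hence, by \cite{T2}, $\varphi_k$ is an exact gauge for $M_k$.
\end{theorem}

The proofs of these theorems are completed in Sections \ref{sec6} and \ref{sec7}.

\begin{remark}
Fractional Brownian motion with $N=Hd$ satisfies Assumption \ref{AG}, with $f$ a multiple of $|\xi|^{-2H-N}$, $\rho(p)=|p|^H$ and $\omega=v_N$. Therefore
\[
\cH^\varphi(X(E))=\frac{2^{d+1}(2\pi)^{d/2}}{d\,v_d\,v_N}\,|E|.
\]
For $N=1$ and $d=2$, the constant is $4$. Under Assumption \ref{AH}, $\rho(t,x)^2=\frac12E|x+\sqrt{2|t|}\,\zeta|$ with $\zeta$ standard normal. The substitution $x=\sqrt{2|t|}\,y$ gives $\omega=\frac{16}3\int_\IR(E|y+\zeta|)^{-3}dy$, so
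\[
\cH^\varphi(u(E))=\frac{192}{\int_\IR(E|y+\zeta|)^{-3}\,dy}\int_E|\det\sigma(u(t,x))|\,dt\,dx .
\]
\end{remark}

Throughout, base points range over a fixed compact subset of $\cO$. The constants $c,C$ may depend on this set and may change from line to line. We write $\gamma_\Gamma$ for the centered Gaussian density with covariance matrix $\Gamma$, and $g_r=\gamma_{r^2I}$ on $\IR^d$.

\section{Local structure of the Gaussian field}

In this section, we compute the moments of the time that a Gaussian field spends near one of its values. Part (a) of the first lemma is Pitt's strong local nondeterminism \cite{P}.

\begin{lemma}\label{lnd}
(a) If $\sum_jc_j=1$, then $\|V(p)-\sum_jc_jV(p_j)\|_2\geq c\min_j\rho(p-p_j)$.

(b) There is $\theta\in\,]0,\frac12]$ such that if $\rho(p-p')\leq\lambda_1\leq\lambda_2$ and $\rho(q-q')\leq\lambda_2$, then
\[
|E(V(p)-V(p'))(V(q)-V(q'))|\leq C\lambda_1\lambda_2(\lambda_1/\lambda_2)^\theta .
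\]
\end{lemma}

\begin{proof}
(a) By translation and scaling, we may assume that $p=0$ and that the minimum is $1$. Let $\chi(p)=\int e^{i\xi\cdot p}\hat\chi(\xi)d\xi$ be smooth and supported in $\{\rho<1\}$, with $\chi(0)=1$. Then
\[
1=\int\hat\chi(\xi)\Big(1-\sum_jc_je^{i\xi\cdot p_j}\Big)d\xi\leq\Big(\int|\hat\chi|^2/f\Big)^{1/2}\Big\|V(0)-\sum_jc_jV(p_j)\Big\|_2 .
\]
The integral on the right is finite because $1/f$ has polynomial growth.

(b) Let $s=\sqrt{\lambda_1\lambda_2}$ and $U=\{\xi:\max_i|\xi_i|^{H_i}\leq1/s\}$. By homogeneity, $\int_{U^c}f=Cs^2$ and $\int_U\xi_i^2f\leq Cs^{2-2/H_i}$. So the frequencies in $U$ contribute at most $C\lambda_1\sum_i(\lambda_1/s)^{1/H_i-1}$ to the norm of the first increment. Those in $U^c$ contribute at most $Cs$ to the norm of the second. Apply the Cauchy-Schwarz inequality on $U$ and on $U^c$.
\end{proof}

We will use the following elementary fact. Let $\Gamma_0\geq bI$ and $\Gamma$ be symmetric $k\times k$ matrices, and let $\eta\leq\frac12$. Then
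\begin{equation}\label{stab}
\|\Gamma-\Gamma_0\|\leq b\eta/k,\quad|y|^2\leq b\eta\quad\Longrightarrow\quad\gamma_\Gamma(y)=(1+O(\eta))\,\gamma_{\Gamma_0}(0).
\end{equation}

\vskip 12pt
\noindent{\em Tree coordinates}
\vskip 12pt

For $P=(p_1,\dots,p_n)\in(\IR^N)^n$, let $\Sigma_P$ be the covariance matrix of $(V(p_j))_{j\leq n}$. For $a\in\cA$ and $r>0$, set
\[
J_a(P,r)=\gamma_{\Sigma_P\otimes a+r^2I}(0)=E\prod_{j=1}^ng_r\big(a^{1/2}\mathbf V(p_j)\big),
\]
where $\mathbf V$ consists of $d$ independent copies of $V$. Clearly $c^nJ_I\leq J_a\leq C^nJ_I$.

Put $p_0=0$ and apply the following step $n$ times to $p_0,\dots,p_n$. Among the remaining points, find the $\rho$-closest pair $e=(i,j)$ with $i<j$, breaking ties by a fixed rule. Record $h_e=p_j-p_i$ and $s_e=\rho(h_e)$, and delete $p_j$. We call the recorded pairs the {\em edges}, and their ordered list the {\em history}. The lengths $s_e$ are non-decreasing along the history. The number of possible histories is
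\begin{equation}\label{hist}
\prod_{k=2}^{n+1}\binom k2=\frac{(n+1)!\,n!}{2^n}.
\end{equation}
Let $\lambda_e=\max(s_e,r)$. Define a linear map $\cT$ of $(\IR^d)^n$ by $(\cT y)_e=(y_j-y_i)/\lambda_e$, with $y_0=0$. It is triangular up to a permutation, so
\begin{equation}\label{change}
\gamma_\Gamma(y)=\gamma_{\cT\Gamma\cT^*}(\cT y)\prod_e\lambda_e^{-d}.
\end{equation}

\begin{lemma}\label{tree}
The matrix $\Gamma_a=\cT(\Sigma_P\otimes a+r^2I)\cT^*$ has entries bounded by $C$. Its determinant and its smallest eigenvalue are at least $c^n$. In particular, $J_a(P,r)\leq C^n\prod_e\lambda_e^{-d}$.
\end{lemma}

\begin{proof}
Let $Y_j=a^{1/2}\mathbf V(p_j)+r\zeta_j$, with independent standard normal vectors $\zeta_j$, and let $Y_0=0$. Then $\Gamma_a$ is the covariance matrix of $\cT Y$, and the bound on the entries is clear.

When $p_j$ is deleted through the edge $e$, all remaining points, including $p_0$, are at distance at least $s_e$ from it. By Lemma \ref{lnd}(a), the conditional covariance of $Y_j$ given the variables attached to these points is at least $c\lambda_e^2I$. Multiplying these bounds gives $\det\Gamma_a\geq c^n$. Since $\tr\Gamma_a\leq Cn$, the arithmetic-geometric mean inequality bounds the product of any $nd-1$ eigenvalues by $C^n$. The bound on the smallest eigenvalue follows.
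\end{proof}

\begin{prop}\label{mom}
Let $T=\log(R/r)$. As $T\to\infty$, uniformly in $a\in\cA$ and $1\leq n\leq\sqrt{\log T}$,
\[
\int_{B_\rho(0,R)^n}J_a(P,r)\,dP=(n+1)!\,\Big(\frac{\kappa T}{2\sqrt{\det a}}\Big)^n\big(1+O(T^{-1/2})\big).
\]
\end{prop}

\begin{proof}
Fix a history and number its edges $1,\dots,n$ in order. The map $P\mapsto(h_1,\dots,h_n)$ is linear and preserves volume. For $P\in B_\rho(0,R)^n$ with this history, $s_1\leq\dots\leq s_n\leq2R$. Let $M=T^{1/\theta}$, and call $(h_k)$ {\em sparse} if
\[
s_1\geq Mr,\qquad s_{k+1}\geq Ms_k\quad(k<n),\qquad R\geq Ms_n .
\]

Every sparse vector comes from some $P\in B_\rho(0,R)^n$ with the given history. To see this, put the points back in the reverse order of deletion. Just before edge $k<n$ is inserted, the minimal distance is $s_{k+1}$. The new point is at distance $s_k$ from its partner, and at distance at least $s_{k+1}-s_k>s_k$ from every other point. So edge $k$ is the unique closest pair. Also, all points are within $\sum_ks_k\leq R$ of the origin.

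For sparse vectors, Lemma \ref{lnd}(b) shows that the entries of $\Gamma_a-I_n\otimes a$ are $O(1/T)$. By \eqref{stab} and \eqref{change},
\[
J_a(P,r)=\big(1+O(n^2/T)\big)\prod_k(2\pi)^{-d/2}(\det a)^{-1/2}s_k^{-d}.
\]
In the variable $x=\log(s_k/r)$, the measure $\lambda_k^{-d}dh_k$ becomes $d\omega\min(1,e^{dx})\,dx$. Therefore, with $T'=T-(n+1)\log M$, the sparse vectors contribute
\[
\big(1+O(n^2/T)\big)\frac1{n!}\Big(\frac{\kappa T'}{\sqrt{\det a}}\Big)^n .
\]
By Lemma \ref{tree}, the other vectors contribute at most
\[
\frac{C^n}{n!}\big((T+2)^n-(T')^n\big)\leq\frac{C^nT^n}{n!}\cdot\frac{\log T}T .
\]
Since $C^n=T^{o(1)}$, it remains to multiply by \eqref{hist}.
\end{proof}

\section{Local comparison with the Gaussian field}

For large $\Lambda$, a {\em system of scales of order $\Lambda$} is a list $R_1>r_1>\dots>R_m>r_m$ in $[e^{-\Lambda^2},e^{-\Lambda}]$ in which each term is at most $e^{-\sqrt\Lambda}$ times the preceding one. The next proposition contains all that we will use about $u$.

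\begin{prop}\label{key}
Under Assumption \ref{AG} or Assumption \ref{AH}, the following hold.

(a) For all $k\geq1$, $E|u(p)-u(p')|^k\leq C_k\rho(p-p')^k$.

(b) For small $r$, $Eg_r(u(p)-u(p'))\leq C\big(\rho(p-p')^{-d}+(\log\log(1/r))^{2d}\big)$.

(c) For each base point $p_0$ and all large $\Lambda$, there are a $\sigma$-field $\cG$ and a $\cG$-measurable matrix $a_0\in\cA$ with $E|a_0-a(u(p_0))|\leq Ce^{-\Lambda/4}$ and the following property. Take any system of scales of order $\Lambda$, and any $P_j\in B_\rho(0,R_j)^{n_j}$ with $n=\sum_jn_j\leq(\log\Lambda)^2$. Set
\[
\Phi=\prod_j\prod_{p\in P_j}g_{r_j}(u(p_0+p)-u(p_0)),\qquad J=\prod_jJ_{a_0}(P_j,r_j).
\]
Then
\[
E\big|J^{-1}E[\Phi\,|\,\cG]-1\big|\leq\exp(-\Lambda^{1/3}).
\]
\end{prop}

\subsection{The Gaussian case}\label{gauss}

Under Assumption \ref{AG}, parts (a) and (b) are immediate. For (c), let $\cG$ be trivial and $a_0=I$. Then $E\Phi=\gamma_{\Sigma\otimes I+\Gamma}(0)$, where $\Sigma$ is the covariance matrix of $V$ at all $n$ points, and $\Gamma$ is diagonal with entries $r_j^2$.

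Pass to tree coordinates separately in each group $P_j$, using the radius $r_j$. The diagonal blocks of the transformed matrix are those of Lemma \ref{tree}. If $e$ is an edge of $P_j$ and $e'$ is an edge of a later group, then $\lambda_{e'}\leq2e^{-\sqrt\Lambda}\lambda_e$. By Lemma \ref{lnd}(b), all entries outside the diagonal blocks are $O(e^{-\theta\sqrt\Lambda})$. Lemma \ref{tree} and \eqref{stab} give $E\Phi/J=1+O(C^ne^{-\theta\sqrt\Lambda})$, which proves (c). The same bound on the entries holds with $\Sigma\otimes a$, $a\in\cA$, in place of $\Sigma\otimes I$.

\subsection{Freezing the coefficient}

We now work under Assumption \ref{AH}. By \cite[Lemma 6.5]{DMX}, the stochastic integral in \eqref{she} has increments with Gaussian tails on the scale $\rho$, because $\sigma$ is bounded. The deterministic term is bounded, and is Lipschitz for times bounded away from $0$. So for $t_p,t_{p'}$ in a compact subset of $]0,\infty[$ and all $x_p,x_{p'}\in\IR$,
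\begin{equation}\label{tail}
P\{|u(p)-u(p')|>\lambda\}\leq C\exp\big(-c\lambda^2/\rho(p-p')^2\big).
\end{equation}
This gives Proposition \ref{key}(a). The other two parts rely on the following comparison.

\begin{lemma}\label{barrier}
Let $(M_t,\,\tau\leq t\leq\tau')$ be a continuous vector martingale with $d\langle M\rangle_t=A_t\,dt$. Suppose that
\[
(1-\eta)B_t\leq A_t\leq(1+\eta)B_t,
\]
where $0<\eta\leq\frac12$, the matrices $B_t\geq0$ are $\cF_\tau$-measurable, and $B=\int_\tau^{\tau'}B_t\,dt$ is bounded. Let $\Gamma>0$ be deterministic, $\Gamma^\pm=\Gamma+(1\pm\eta)B$ and $\Theta=\det\Gamma^+/\det\Gamma$. Then
\[
\Theta^{-2\eta}\gamma_{\Gamma^-}(M_\tau)\leq E[\gamma_\Gamma(M_{\tau'})\,|\,\cF_\tau]\leq\Theta^{\eta}\gamma_{\Gamma^+}(M_\tau).
\]
\end{lemma}

\begin{proof}
Let $\Gamma_t=\Gamma+(1\pm\eta)\int_t^{\tau'}B_s\,ds$, $F_t=A_t-(1\pm\eta)B_t$ and $\xi_t=\Gamma_t^{-1}M_t$. By It\^o's formula, the drift of $\gamma_{\Gamma_t}(M_t)$ is
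\[
\tfrac12\gamma_{\Gamma_t}(M_t)\big(\xi_t^*F_t\xi_t-\tr(\Gamma_t^{-1}F_t)\big).
\]
Also $(\log\det\Gamma_t)'=-(1\pm\eta)\tr(\Gamma_t^{-1}B_t)$.

With the sign $+$, we have $-2\eta B_t\leq F_t\leq0$. The drift is at most $\eta\,\gamma_{\Gamma_t}(M_t)\tr(\Gamma_t^{-1}B_t)$, so $(\det\Gamma_t)^\eta\gamma_{\Gamma_t}(M_t)$ is a bounded supermartingale. With the sign $-$, we have $0\leq F_t\leq2\eta B_t$. The drift is at least $-\eta\,\gamma_{\Gamma_t}(M_t)\tr(\Gamma_t^{-1}B_t)$, so $(\det\Gamma_t)^{-2\eta}\gamma_{\Gamma_t}(M_t)$ is a bounded submartingale. Compare the values at times $\tau$ and $\tau'$.
\end{proof}

Fix a time $\tau$ in a compact subset of $]0,\infty[$ and a small $h>0$, and let $\eta=h^{1/8}$. Consider $Y=(u(p_j)-u(p_j'))_{j\leq n}$, where all the points have times at most $\tau+h$. Let $k=(K_{p_j}-K_{p_j'})_{j\leq n}$, and set
\[
\bar Y=E[Y\,|\,\cF_\tau],\qquad B=\int_{t>\tau}k(q)k(q)^*\otimes a(u(\tau,y))\,dq .
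\]
Thus $B$ is the conditional covariance that $Y$ would have if the coefficient were frozen at time $\tau$.

\begin{lemma}\label{freeze}
Let $\Gamma$ be diagonal with entries in $[r^2,1]$, and let $\Gamma^\pm=\Gamma+(1\pm\eta)B$. There is a random variable $\mathcal E\geq0$ with $E\mathcal E\leq Cnr^{-nd-1}\exp(-ch^{-1/4})$ such that
\[
(C/r)^{-4nd\eta}\gamma_{\Gamma^-}(\bar Y)-\mathcal E\leq E[\gamma_\Gamma(Y)\,|\,\cF_\tau]\leq(C/r)^{2nd\eta}\gamma_{\Gamma^+}(\bar Y)+\mathcal E .
\]
\end{lemma}

\begin{proof}
For $q=(t,y)$ with $\tau<t\leq\tau+h$, let $\tilde\sigma(q)=\sigma(u(q))$ if
\[
(1-\eta)\,a(u(\tau,y))\leq a(u(q))\leq(1+\eta)\,a(u(\tau,y)),
\]
and let $\tilde\sigma(q)=\sigma(u(\tau,y))$ otherwise. This process is predictable. The second case requires $|u(t,y)-u(\tau,y)|\geq c\eta$, which by \eqref{tail} has probability at most $C\exp(-ch^{-1/4})$. Hence $\tilde Y=\bar Y+\int_{t>\tau}k\otimes\tilde\sigma\,dW$ satisfies
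\[
E|Y-\tilde Y|^2\leq Cn\exp(-ch^{-1/4}).
\]
Lemma \ref{barrier} applies to the martingale that ends at $\tilde Y$, and Hadamard's inequality gives $\Theta\leq(C/r)^{2nd}$. Finally, $\gamma_\Gamma$ has Lipschitz constant at most $r^{-nd-1}$, so we can take $\mathcal E=r^{-nd-1}E[|Y-\tilde Y|\,|\,\cF_\tau]$.
\end{proof}

\noindent{\em Proof of Proposition \ref{key}(b).}
Let $Y=u(p)-u(p')$ and $\rho=\rho(p-p')$, and assume that $t_{p'}\leq t_p$. Let $c_0$ be a small constant. If $r\geq c_0\rho$, then $g_r\leq C\rho^{-d}$. Otherwise, set
\[
s=\min\big(c_0\rho,(\log(1/r))^{-2}\big)\geq r,\qquad h=s^4,\qquad\tau=t_p-h .
\]
We claim that $cs^2I\leq B\leq Cs^2I$. Indeed, $\int_{t>\tau}K_p^2=s^2/\sqrt{2\pi}$ and $\int_{t>\tau}K_{p'}^2\leq s^2/\sqrt{2\pi}$. If $t_{p'}\leq\tau$, then $K_{p'}$ vanishes after time $\tau$. If not, then $|x_p-x_{p'}|/s^2$ is large when $c_0$ is small. In that case $\int_{t>\tau}K_pK_{p'}\leq\int_0^{2h}G(t,x_p-x_{p'})\,dt$ is a small multiple of $s^2$. The claim follows.

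Since $\eta\log(1/r)\leq1$ and $E\mathcal E\leq1$ for small $r$, Lemma \ref{freeze} gives
\[
Eg_r(Y)\leq Cs^{-d}E\exp(-c|\bar Y|^2/s^2)+1 .
\]
On the other hand, $E[|Y|^2\,|\,\cF_\tau]\leq|\bar Y|^2+Cs^2$. By Jensen's inequality, for a large constant $C'$,
\[
Eg_r(Y)\leq CEg_{C's}(Y)+1 .
\]
If $s=c_0\rho$, we are done. Otherwise, repeat the argument once with $r$ replaced by $C'(\log(1/r))^{-2}$, and bound the resulting Gaussian kernel by its maximum.
\hfill$\Box$

\vskip 12pt
\noindent{\em Proof of Proposition \ref{key}(c).}
Write $p_0=(t_0,x_0)$, and set
\[
R=e^{-\Lambda},\qquad\tau=t_0-R,\qquad h=2R,\qquad\cG=\cF_\tau,\qquad a_0=a(u(\tau,x_0)).
\]
The bound on $E|a_0-a(u(p_0))|$ follows from part (a).

Apply Lemma \ref{freeze} with $r=e^{-\Lambda^2}$ to the increments that appear in $\Phi$, with $\Gamma$ as in Section \ref{gauss}. For large $\Lambda$, the powers of $C/r$ are $1+O(e^{-\Lambda/10})$, and $E\mathcal E\leq e^{-\Lambda}$. Also $J\geq1$ by Hadamard's inequality. So it suffices to compare $\gamma_{\Gamma^\pm}(\bar Y)$ with $J$.

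We use tree coordinates in each group. Suppose that the edge $e$ joins $p,p'\in B_\rho(p_0,R)$, and let $k_e=K_p-K_{p'}$. Then $|t_p-t_{p'}|\leq Cs_e^4$, $|x_p-x_{p'}|\leq Cs_e^2$ and $s_e\leq2R$. Both points lie at least $R/2$ after time $\tau$. We need three estimates, which follow from the usual bounds on the derivatives of $G$.

First, $E[u(p)\,|\,\cF_\tau]=\int G(t_p-\tau,x_p-y)u(\tau,y)\,dy$ and $\sup_yE|u(\tau,y)|\leq C$. Therefore
\begin{equation}\label{e1}
E\big|E[u(p)-u(p')\,|\,\cF_\tau]\big|\leq C(s_e^2R^{-1/2}+s_e^4R^{-1})\leq Cs_eR^{1/2}.
\end{equation}
Second,
\begin{equation}\label{e2}
\int_{t<\tau}k_e^2\,dq\leq C(s_e^4R^{-1/2}+s_e^8R^{-3/2})\leq Cs_e^2R^{3/2}.
\end{equation}
Third, the $L^2$-norm of $\nabla G$ on $\{t\leq2R,\ |x|\geq R^{1/4}/2\}$ is bounded uniformly in $R$. So the norm of $k_e$ on $\{t>\tau,\ |y-x_0|>R^{1/4}\}$ is at most $Cs_e^2$. For $|y-x_0|\leq R^{1/4}$, part (a) gives $E|a(u(\tau,y))-a_0|\leq CR^{1/8}$. Thus, for any two edges,
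\begin{equation}\label{e3}
E\int_{t>\tau}|k_ek_{e'}|\,|a(u(\tau,y))-a_0|\,dq\leq Cs_es_{e'}R^{1/8}.
\end{equation}

The integral of $k_ek_{e'}$ over $\IR^2$ is the covariance of the corresponding increments of $V$. By \eqref{e1}--\eqref{e3} and Markov's inequality, there is an event of probability at most $Cn^2R^{1/16}$ outside which all entries of
\[
\cT\bar Y\qquad\text{and}\qquad\cT\big(\Gamma^\pm-\Gamma-\Sigma\otimes a_0\big)\cT^*
\]
are $O(R^{1/16})$. The argument of Section \ref{gauss} then gives $\gamma_{\Gamma^\pm}(\bar Y)/J=1+O(C^ne^{-\theta\sqrt\Lambda})$.

On the exceptional event, we use $B\geq\alpha B_I$, where $B_I=\int_{t>\tau}kk^*\otimes I\,dq$ is deterministic. By \eqref{e2} and Section \ref{gauss},
\[
\gamma_{\Gamma^\pm}(\bar Y)\leq C^n\gamma_{\Gamma+B_I}(0)\leq C^nJ .
\]
The total error in $L^1$ is at most $C^n(e^{-\theta\sqrt\Lambda}+n^2R^{1/16})$. Since $n\leq(\log\Lambda)^2$, this proves (c).
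\hfill$\Box$

\subsection{Joint moments of sojourn times}

Given a base point $p_0$ and a system of scales of order $\Lambda$, let $T_j=\log(R_j/r_j)\geq\sqrt\Lambda$, and set
\[
S_j=\int_{B_\rho(p_0,R_j)}g_{r_j}(u(p)-u(p_0))\,dp,\qquad Z_j=\frac{2\sqrt{\det a_0}}{\kappa T_j}\,S_j .
\]
Let $\mu_j(n,a)$ be the $n$-th moment of the non-negative variable defined like $Z_j$, but with $a^{1/2}\mathbf V$ and $a$ in place of $u$ and $a_0$. By Proposition \ref{mom},
\begin{equation}\label{gam}
\mu_j(n,a)=(n+1)!\,\big(1+O(\Lambda^{-1/4})\big),\qquad n\leq2\log\log\Lambda .
\end{equation}

\begin{cor}\label{joint}
If $\Lambda$ is large, $n_j\leq2\log\log\Lambda$ and $\sum_jn_j\leq(\log\Lambda)^2$, then
\[
\Big|E\prod_jZ_j^{n_j}-E\prod_j\mu_j(n_j,a_0)\Big|\leq\exp(-\Lambda^{1/4}).
\]
\end{cor}

\begin{proof}
Integrate Proposition \ref{key}(c) over the points, using $J_{a_0}\leq C^{n_j}J_I$ in each group. By \eqref{gam}, the error is at most $\exp(-\Lambda^{1/3})\prod_jC^{n_j}(n_j+1)!$, and this product is at most $\exp((\log\Lambda)^3)$.
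\end{proof}

\section{Existence of balls with large sojourn times}

Fix $b>1$. In this section, we use the system of scales
\[
R_j=\exp(-\Lambda b^{2j-1}),\qquad r_j=\exp(-\Lambda b^{2j}),\qquad1\leq j\leq m=\Big\lfloor\frac{\log\Lambda}{2\log b}\Big\rfloor .
\]
It has order $\Lambda$ when $\Lambda$ is large, and $T_j=(1-1/b)\log(1/r_j)$.

\begin{lemma}\label{poly}
For $\varepsilon\in\,]0,\frac14]$, there is $n_0=n_0(\varepsilon)$ such that for large $\Lambda$ and $n_0\leq n\leq\log\log\Lambda$,
\[
P\{Z_j\leq(1-\varepsilon)n\text{ for all }j\leq m\}\leq\exp\big(-me^{-(1+\varepsilon)n}\big)+\exp(-\Lambda^{1/5}).
\]
\end{lemma}

\begin{proof}
Consider the polynomial
\[
\Pi(x)=1-\frac{x^n\big(\varepsilon^2n^2-(x-n)^2\big)}{((1+\varepsilon)n)^n\,\varepsilon^2n^2}.
\]
It is non-negative on $[0,\infty[$ and at least $1$ on $[0,(1-\varepsilon)n]$. So the probability is at most $E\prod_j\Pi(Z_j)$.

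Let $\pi_j(a)\geq0$ be the number obtained from $\Pi$ by replacing each power $x^k$ with $\mu_j(k,a)$. By \eqref{gam}, the numerator of the fraction becomes
\[
(n+1)!\,\big(\varepsilon^2n^2-n-6+O(n^2\Lambda^{-1/4})\big)\geq\tfrac12(n+1)!\,\varepsilon^2n^2,
\]
provided $n_0$ and $\Lambda$ are large. Since $(n+1)!\geq2(n/e)^n$, we get $\pi_j(a)\leq1-e^{-(1+\varepsilon)n}$ for all $a\in\cA$.

For $n_0$ large, the absolute values of the coefficients of $\Pi$ add up to at most $2$. Also $m(n+2)\leq(\log\Lambda)^2$. Expanding the product and using Corollary \ref{joint},
\[
E\prod_j\Pi(Z_j)\leq E\prod_j\pi_j(a_0)+2^m\exp(-\Lambda^{1/4}).
\]
This proves the lemma.
\end{proof}

Let $I_\Lambda=\,]e^{-2\Lambda^2},e^{-\Lambda}[$, and define the sojourn time
\[
\ell_\Lambda(p,s)=\big|\{p'\in B_\rho(p,e^{-\Lambda}):\ |u(p')-u(p)|\leq s\}\big| .
\]
It is right-continuous in $s$, so the events below are determined by rational $s$.

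\begin{prop}\label{good}
(a) For each $\varepsilon>0$, there is $c>0$ such that for large $\Lambda$,
\[
P\big\{\exists s\in I_\Lambda:\ D(u(p))\,\ell_\Lambda(p,s)>(1-\varepsilon)\varphi(2s)/c_*\big\}\geq1-\exp(-(\log\Lambda)^c).
\]
(b) There is $c>0$ such that for large $\Lambda$,
\[
P\big\{\exists s\in I_\Lambda:\ \ell_\Lambda(p,s)>c\,s^d\log(1/s)\big\}\geq1-\Lambda^{-10}.
\]
\end{prop}

\begin{proof}
We take $p_0=p$ and first pass from Gaussian kernels to balls. Let $r=r_j=e^{-L}$, and regard $g_r$ as a function of the radius. Then
\[
S_j\leq\int_0^\infty\ell_\Lambda(p,s)(-g_r'(s))\,ds,\qquad\int_0^\infty v_ds^d(-g_r'(s))\,ds=1 .
\]
Suppose that $\ell_\Lambda(p,s)\leq\lambda v_ds^d$ for all $s\in[r/L,rL]$. For $s<r/L$, use $\ell_\Lambda(p,s)\leq\lambda v_dr^d$, and for $s>rL$, use $\ell_\Lambda(p,s)\leq1$. This gives
\[
S_j\leq\lambda(1+CL^{-2})+e^{dL-L^2/2}.
\]
Consequently, if $S_j\geq1$, there is $s\in[r/L,rL]\subset I_\Lambda$ with
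\begin{equation}\label{ball}
\ell_\Lambda(p,s)\geq(1-o(1))\,v_ds^dS_j,
\end{equation}
where $o(1)$ is deterministic and tends to $0$ as $\Lambda\to\infty$. For such $s$, uniformly in $j$, we have $\log(1/s)\sim L$ and $\psi(2s)\sim L\log\log\Lambda$.

(a) We may assume that $\varepsilon$ is small. Take $b=1/\varepsilon$ and $n=\lfloor(1-2\varepsilon)\log\log\Lambda\rfloor$ in Lemma \ref{poly}. Then $me^{-(1+\varepsilon)n}\geq c(\log\Lambda)^\varepsilon$. By Proposition \ref{key}(c), $D(u(p))\geq(1-\varepsilon)\sqrt{\det a_0}$ outside an event of probability $O(e^{-\Lambda/4})$. So with the required probability, there is $j$ such that
\[
D(u(p))\,S_j\geq(1-6\varepsilon)\,\frac\kappa2\,\log(1/r_j)\log\log\Lambda .
\]
Now use \eqref{ball} and the identity $v_ds^d\kappa/2=(2s)^d/c_*$, and rename $\varepsilon$.

(b) Take $\varepsilon=\frac14$ and $n=n_0$. Choose $b$ so close to $1$ that $e^{-(1+\varepsilon)n_0}\geq24\log b$. The bound in Lemma \ref{poly} is then at most $\Lambda^{-10}$ for large $\Lambda$. Outside the exceptional event, $S_j\geq c\log(1/r_j)$ for some $j$, and \eqref{ball} applies.
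\end{proof}

\section{Establishing the formula for the Hausdorff measure}\label{sec6}

In this section, we prove Theorem \ref{main}. By a box, we mean a non-degenerate compact rectangle in $\cO$ with rational vertices. We use two covering theorems for closed balls \cite[Theorems 2.1 and 2.8]{M}.

The first says that a family of balls with bounded radii and bounded union has a countable disjoint subfamily $(B_i)$ such that the balls $5B_i$ cover this union. The second concerns a finite measure $\nu$ on $\IR^d$. If each point of a set $A$ is the center of arbitrarily small balls of a family, then some countable disjoint subfamily covers $\nu$-almost all of $A$.

\vskip 12pt
\noindent{\em Images of null sets}
\vskip 12pt

The next proof follows the scheme of \cite{T2} and \cite[Section 7]{DMX}.

\begin{lemma}\label{null}
Almost surely, $\cH^\varphi(u(E))=0$ for all $E\subset\cO$ with $|E|=0$.
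\end{lemma}

\begin{proof}
It suffices to show that for each box $Q$, $\cH^\varphi(u(Q))\leq C|Q|$ a.s., with $C$ independent of $Q$. Let $Q'$ be a box that contains $Q$ in its interior, with $|Q'|\leq2|Q|$. We cover $u(Q)$ by three families of sets.

\textbf{Step 1.} Let $F$ be the set of $p\in Q'$ for which the event in Proposition \ref{good}(a) occurs, with $\varepsilon=\frac12$. Attach to each $p\in F$ a corresponding ball $B(u(p),s)$. Extract a disjoint subfamily $(B_i)$, with radii $s_i$, such that the balls $5B_i$ cover $u(F)$. The preimages of the $B_i$ are disjoint. For large $\Lambda$, each contains a set of volume at least $c\varphi(s_i)$ inside a fixed neighborhood of $Q'$ of volume $2|Q'|$. Hence
\[
\sum_i\varphi(\diam7B_i)\leq C|Q|,
\]
where $C$ depends only on $d$, $\omega$ and $\alpha$. The balls $7B_i$ form the first family.

\textbf{Step 2.} Let $\Lambda'=\Lambda^3$ and $\delta=\exp(-(\Lambda')^3)$. Cover $Q$ by $O(\delta^{-d})$ balls $U_k=B_\rho(p_k,\delta)$ with deterministic centers $p_k\in Q$, and let $O_k=\diam u(U_k)$. By Proposition \ref{key}(a), scaling and Kolmogorov's continuity theorem, all moments of $O_k/\delta$ are bounded.

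Call $k$ good if $O_k\leq\sqrt\delta$ and the event in Proposition \ref{good}(b) occurs at $p_k$, with $\Lambda'$ in place of $\Lambda$. An index is bad with probability at most $2(\Lambda')^{-10}$. The second family consists of the sets $u(U_k)$ with $k$ bad. Since $\varphi(O_k)\leq(1+O_k/\delta)^d\varphi(\delta)$, the Cauchy-Schwarz inequality gives
\[
E\sum_{k\text{ bad}}\varphi(O_k)\leq C(\Lambda')^{-5}\psi(\delta)\longrightarrow0\qquad(\Lambda\to\infty).
\]

\textbf{Step 3.} For a good $k$, let $B_k'=B(u(p_k),s_k')$ be a ball given by Proposition \ref{good}(b). It contains $u(U_k)$, because $s_k'\geq\sqrt\delta$. Also $s_k'\leq e^{-\Lambda^3}\leq s_i$ for all $i$. So if $B_k'$ meets some $5B_i$, then it is contained in $7B_i$.

The other balls $B_k'$ do not meet $u(F)$. For these, the parameters counted by $\ell_{\Lambda'}(p_k,s_k')$ belong to $Q'\setminus F$. Extract a disjoint subfamily of these balls, and take their five-fold enlargements as the third family. Since $\psi(s)\leq C\log(1/s)\log\log\Lambda$ on $I_{\Lambda'}$, the sum of $\varphi(\diam)$ over this family is at most
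\[
C\,|Q'\setminus F|\,\log\log\Lambda .
\]
By Fubini's theorem and Proposition \ref{good}(a), the expectation of this quantity tends to $0$.

The three families cover $u(Q)$, and their diameters tend uniformly to $0$. Along a sequence $\Lambda\to\infty$, the contributions of Steps 2 and 3 tend to $0$ a.s. The lemma follows.
\end{proof}

\noindent{\em The upper bound}
\vskip 12pt

\begin{prop}\label{upper}
For each box $Q$, $\cH^\varphi(u(Q))\leq c_*\int_QD(u(p))\,dp$ a.s.
\end{prop}

\begin{proof}
Let $\nu$ be the image under $u$ of the measure $1_Q(p)D(u(p))\,dp$, and fix $\varepsilon\in\,]0,\frac14[$. For each interior point $p$ of $Q$, the event in Proposition \ref{good}(a) occurs a.s.\ for infinitely many integers $\Lambda$. The function $D$ is Lipschitz and bounded below. By Fubini's theorem, a.s., for almost every $p\in Q$, there are arbitrarily small $s$ with
\[
\nu(B(u(p),s))\geq(1-2\varepsilon)\,\varphi(2s)/c_* .
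\]
Given $\delta>0$, we can choose disjoint balls $B_i$ of this kind, of diameter at most $\delta$, that cover $\nu$-almost all of $\IR^d$. They satisfy
\[
\sum_i\varphi(\diam B_i)\leq\frac{c_*\,\nu(\IR^d)}{1-2\varepsilon}.
\]
The set of $p\in Q$ with $u(p)\notin\bigcup_iB_i$ has volume $0$. By Lemma \ref{null}, its image is $\cH^\varphi$-null. Let $\delta$ and then $\varepsilon$ tend to $0$.
\end{proof}

\noindent{\em The lower bound}
\vskip 12pt

Fix a box $Q$ and a small $\varepsilon>0$. For $k\geq2$, set
\[
L_k=(1+\varepsilon)^k,\qquad\delta_k=e^{-L_k},\qquad\vartheta_k=(1+\varepsilon)^3\,\frac\kappa2\,L_k\log k,
\]
and
\[
Y_k(p)=\int_Qg_{\delta_k}(u(p')-u(p))\,dp' .
\]

\begin{lemma}\label{thin}
Almost surely, for almost every $p\in Q$, we have $D(u(p))Y_k(p)\leq\vartheta_k$ for all large $k$.
\end{lemma}

\begin{proof}
Fix $p$ and let $\Lambda=\sqrt{L_k}$. Consider the system of scales $R_1=e^{-\Lambda}$, $r_1=\delta_k$, with base point $p$. Then $Y_k(p)\leq S_1+Y_k'$, where $Y_k'$ is the integral over $Q\setminus B_\rho(p,R_1)$.

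By Proposition \ref{key}(b), $EY_k'\leq C\sqrt{L_k}$, so $P\{Y_k'>L_k\}\leq CL_k^{-1/2}$. Next, let $n=\lceil(1+\varepsilon)\log k\rceil$, which is at most $2\log\log\Lambda$ for large $k$. By Corollary \ref{joint}, \eqref{gam} and Stirling's formula,
\[
P\{Z_1>n\}\leq2(n+1)!\,n^{-n}\leq C(\log k)^{3/2}k^{-1-\varepsilon}.
\]
Finally, $P\{D(u(p))>(1+\varepsilon)\sqrt{\det a_0}\}=O(e^{-\Lambda/4})$.

These three bounds are summable in $k$. Outside the three events, since $T_1\leq L_k$,
\[
D(u(p))Y_k(p)\leq(1+\varepsilon)\frac\kappa2L_kn+CL_k\leq\vartheta_k
\]
for large $k$. Apply the Borel-Cantelli lemma and Fubini's theorem.
\end{proof}

\begin{prop}\label{lower}
Almost surely, $\cH^\varphi(u(E))\geq c_*\int_ED(u(p))\,dp$ for all Borel sets $E\subset Q$.
\end{prop}

\begin{proof}
Work on the event of Lemma \ref{thin}. Let $E_K$ be the set of $p\in E$ such that $D(u(p))Y_k(p)\leq\vartheta_k$ for all $k\geq K$. Let $\nu$ be the image under $u$ of $1_{E_K}(p)D(u(p))\,dp$.

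Let $A\subset\IR^d$ be a closed set of small diameter $\delta>0$, and let $k$ be the first index with $\delta_k\leq\delta^{1+\varepsilon}$. If $\delta$ is small enough, then
\[
k\geq K,\qquad\sup_AD\leq(1+\varepsilon)\inf_AD,\qquad\vartheta_k\leq(1+\varepsilon)^6\frac\kappa2\psi(\delta).
\]
Let $\nu_A$ be the restriction of $\nu$ to $A$, and let $w=\nu_A*g_{\delta_k/\sqrt2}$. By the definition of $E_K$,
\[
\int w^2=\iint g_{\delta_k}(z-z')\,\nu_A(dz)\,\nu_A(dz')\leq(1+\varepsilon)\,\vartheta_k\,\nu(A).
\]
Let $A^+$ be the $\varepsilon\delta$-neighborhood of $A$. Since $\delta_k/\delta\to0$, we have $\int_{A^+}w\geq(1-\varepsilon)\nu(A)$ for small $\delta$. The Cauchy-Schwarz inequality gives
\[
(1-\varepsilon)^2\nu(A)^2\leq|A^+|\,(1+\varepsilon)\,\vartheta_k\,\nu(A).
\]
By the isodiametric inequality, $|A^+|\leq v_d((1+2\varepsilon)\delta/2)^d$. Recalling \eqref{consts}, we obtain
\[
\nu(A)\leq(1+C\varepsilon)\,\varphi(\diam A)/c_* ,
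\]
with $C$ depending only on $d$. This extends to single points by letting $\delta\to0$. Summing over any sufficiently fine cover of $u(E)$, we find that
\[
c_*\int_{E_K}D(u(p))\,dp\leq(1+C\varepsilon)\,\cH^\varphi(u(E)).
\]
Let $K\to\infty$, and then let $\varepsilon\to0$ along a sequence.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}.}
Almost surely, Propositions \ref{upper} and \ref{lower} hold for all boxes simultaneously. A Borel set $E\subset\cO$ can be covered by countably many boxes whose measures for $D(u(p))\,dp$ add up to at most $\int_ED(u(p))\,dp+\varepsilon$. This gives the upper bound. For the lower bound, apply Proposition \ref{lower} to $E\cap Q$ and let $Q$ increase to $\cO$.
\hfill$\Box$

\section{Establishing positivity for multiple points}\label{sec7}

In this section, $X$, $k$ and $\beta$ are as in Theorem \ref{multi}. We again discard the places where a natural measure is too dense. We use Lemma \ref{lnd}(a) for fractional Brownian motion; its proof did not require $N=Hd$.

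Fix disjoint compact cubes $Q_1,\dots,Q_k\subset\IR^N\setminus\{0\}$. For $\varepsilon\in\,]0,1]$, set
\[
w_i(z)=\int_{Q_i}g_\varepsilon(X(t)-z)\,dt,\qquad\nu_\varepsilon(dz)=\prod_{i=1}^kw_i(z)\,dz .
\]
Let $\chi(r)=r^\beta$ if $N<Hd$, and $\chi(r)=r^d(\log(1/r))^k$ if $N=Hd$. Let $\mathcal D_r$ be the partition of $\IR^d$ into a grid of cubes of side $r$.

\begin{lemma}\label{mm}
Uniformly in $\varepsilon$, we have $E\nu_\varepsilon(\IR^d)\geq c$ and $E\nu_\varepsilon(\IR^d)^2\leq C$. Moreover, for $r\leq\frac12$ and $m\geq2$,
\[
E\sum_{U\in\mathcal D_r}\nu_\varepsilon(U)^m\leq C^m\,((m-1)!)^k\,\chi(r)^{m-1}.
\]
\end{lemma}

\begin{proof}
For $t_{ij}\in Q_i$, $i\leq k$, $j\leq m$, let $Y_{ij}=X(t_{ij})+\varepsilon\zeta_{ij}$, with independent standard normal vectors $\zeta_{ij}$. Let $\pi(z_1,\dots,z_m)$ be the joint density of the $Y_{ij}$ at the point where $Y_{ij}=z_j$ for all $i,j$. The last expectation is at most the integral over all the $t_{ij}$ of
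\[
I=\int\pi(z)\,1_{\{|z_j-z_1|\leq\sqrt d\,r,\ j\leq m\}}\,dz .
\]
Let $s_{i1}=1$, and $s_{ij}=\min_{j'<j}|t_{ij}-t_{ij'}|^H$ for $j\geq2$. The cubes are separated from each other and from $0$. By Lemma \ref{lnd}(a), each component of $Y_{ij}$ has conditional variance at least $cs_{ij}^2$, given the $Y_{ij'}$ with $j'<j$ and any variables from the other cubes.

Fix $i_0$. Write $\pi$ as the density of $(Y_{i_0j})_j$ times the conditional density of the other variables, and bound the latter by its maximum. Successive conditioning gives
\[
I\leq C^m\prod_{j\geq2}\Big(\min(1,r/s_{i_0j})^d\prod_{i\neq i_0}s_{ij}^{-d}\Big).
\]
Taking the geometric mean over $i_0$, we get
\[
I\leq C^m\prod_i\prod_{j\geq2}F(s_{ij}),\qquad F(s)=s^{-d(k-1)/k}\min(1,r/s)^{d/k}.
\]
Now $F(s_{ij})\leq\sum_{j'<j}F(|t_{ij}-t_{ij'}|^H)$. Since $\beta/k=N/H-d+d/k>0$,
\[
\int_{Q_i}F(|t-t'|^H)\,dt\leq C\int_0^CF(s)\,s^{N/H-1}\,ds\leq C\chi(r)^{1/k}\qquad(t'\in Q_i).
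\]
Integrating over the $t_{ij}$ in decreasing order of $j$ proves the last assertion.

The same computation with $m=2$ and no indicator bounds the second moment. For $k\geq2$, the first moment is the integral over $\prod_iQ_i$ of the density at $0$ of $(Y_{i1}-Y_{11})_{i\geq2}$. This Gaussian vector is centered and has bounded variances, so the density is bounded below. For $k=1$, the first moment is $|Q_1|$.
\end{proof}

\noindent{\em Proof of Theorem \ref{multi}.}
Let $r_j=2^{-j}$ if $N<Hd$, and $r_j=\exp(-2^j)$ if $N=Hd$. Let $m_j=\lceil2\log j\rceil$ for $j\geq2$. Call $U\in\mathcal D_{r_j}$ heavy if
\[
\nu_\varepsilon(U)>(C_0m_j)^k\chi(r_j).
\]
If $C_0$ is large, Lemma \ref{mm} with $m=m_j$ shows that the heavy cubes of $\mathcal D_{r_j}$ have expected total mass at most $e^{-m_j}\leq j^{-2}$. Let $\nu_\varepsilon'$ be obtained from $\nu_\varepsilon$ by removing all heavy cubes with $j\geq j_0$. By the Paley-Zygmund and Markov inequalities, we can choose $j_0$ and $c_1>0$ such that
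\[
P\{\nu_\varepsilon'(\IR^d)\geq c_1\}\geq c_1\qquad\text{for all }\varepsilon .
\]
So with probability at least $c_1$, the inequality $\nu'_\varepsilon(\IR^d)\geq c_1$ holds for infinitely many $\varepsilon\in\{1,\frac12,\frac13,\dots\}$.

Let $A$ have diameter $\delta\in[r_j,r_{j-1}[$, with $j\geq j_0$. It meets at most $C(\delta/r_j)^d$ cubes of $\mathcal D_{r_j}$. In both cases of \eqref{gauges}, this gives
\[
\nu_\varepsilon'(A)\leq C(\delta/r_j)^d\,m_j^k\,\chi(r_j)\leq C\varphi_k(\delta).
\]
Cover the compact set $\bigcap_iX(Q_i)\subset M_k$ by finitely many open sets $A_l$ of small diameter. There is $\eta>0$ such that each point outside $\bigcup_lA_l$ is at distance at least $\eta$ from some $X(Q_i)$. The $\nu_\varepsilon$-mass of these points is at most $C\varepsilon^{-d(k-1)}\int_{|z|\geq\eta}g_\varepsilon(z)\,dz$, which tends to $0$. On the event above, it follows that $c_1\leq C\sum_l\varphi_k(\diam A_l)$. Therefore $\cH^{\varphi_k}(M_k)>0$ with positive probability.

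Finally, this last event is invariant under the map $X\mapsto2^{-H}X(2\,\cdot)$. The map preserves the law of $X$. It is also mixing, because $X$ is Gaussian and the covariance of $X(s)$ and $2^{-nH}X(2^nt)$ tends to $0$ as $n\to\infty$. So the event has probability one.
\hfill$\Box$

\end{document}
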